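\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent\textbf{Proof.\ \ }}
\newcommand{\fin}{\quad$\blacksquare$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
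\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{Momentum convexity for non-proper symplectic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Local-to-Global Principle for equivariant maps into the dual of an arbitrary finite dimensional Lie algebra. We deduce that a closed cylinder valued momentum map has connected fibers, and that its image meets a natural Weyl chamber in a totally convex set, as soon as each infinitesimal generator of the action is a Killing field near its zeros. The action need not be proper, the Lie algebra need not be Abelian or compact, and the Hamiltonian holonomy need not be closed. This strengthens the convexity theorems of Birtea, Ortega, and Ratiu, and extends that of Weinstein to momentum values with noncompact stabilizers.
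\end{abstract}

\section{Introduction}

The momentum map of a Hamiltonian torus action on a compact connected manifold has connected fibers, and its image is a convex polytope. This is the theorem of Atiyah~\cite{atiyah} and of Guillemin and Sternberg~\cite{gs}. Kirwan~\cite{kirwan} proved its non-Abelian version, in which the polytope is the part of the image that lies in a Weyl chamber. Condevaux, Dazord, and Molino~\cite{cdm} later derived these results from the local behavior of the momentum map by a topological argument, now called the Local-to-Global Principle. Through this and related methods, compactness of the manifold was replaced by properness of the momentum map~\cite{hnp, lmtw, sjamaar, knop}. The principle itself has been simplified and extended in~\cite{bk, rs}.

For noncompact groups less is known. Weinstein~\cite{weinstein} obtained convexity and fiber connectedness for semisimple groups, assuming that all the values of the momentum map have compact stabilizers. Zung~\cite{zung} placed this result in the setting of proper groupoids.

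A symplectic action that is not Hamiltonian still has a \textbf{cylinder valued momentum map} $\bK:M\to\fg^*/\overline{\cH}$, where $\cH$ is the Hamiltonian holonomy~\cite{cdm}. For compact groups and compact manifolds, Benoist~\cite{benoist} and Giacobbe~\cite{giacobbe} proved convexity theorems for the momentum map of a covering of $M$. For tori acting on compact manifolds with discrete holonomy, the fibers of $\bK$ are known to be connected (see~\cite{hk}). Our starting point is the work of Birtea, Ortega, and Ratiu~\cite[Theorems 3.9 and 3.16]{bor}, who assume that $\bK$ is a closed map and that $\cH$ is a closed subgroup. They treat proper actions of Abelian groups and tubewise Hamiltonian actions of compact groups. In both cases they show that the image of $\bK$, intersected with a Weyl chamber, is \emph{weakly} convex: two of its points are joined inside it by some geodesic. They obtain convexity and fiber connectedness when the target is uniquely geodesic, which happens only if $\cH=0$.

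In this paper we keep the closedness of $\bK$ and replace all their other hypotheses by one local condition. Call an action of a Lie algebra \textbf{elliptic} if each infinitesimal generator is, near each of its zeros, a Killing field for some Riemannian metric. Proper actions are elliptic, and so are isometric actions and actions with compact or discrete isotropy groups. Our main result, Theorem~\ref{main}, is the following. \emph{For an effective elliptic action of any finite dimensional Lie algebra on a connected symplectic manifold, a closed cylinder valued momentum map has connected fibers. Its image meets the Weyl chamber in the product of a torus and a convex locally polyhedral set, and this intersection contains every geodesic whose endpoints it contains.} Examples in \S\ref{examples} show that the statement is false without ellipticity.

The group actions in the theorems quoted above are proper, or are restrictions of proper actions. In that situation every orbit in the image meets the chamber, so that $M$ can be mapped to the chamber. For elliptic actions this fails. Already for $SL(2,\R)$ the image can be the region between two elliptic coadjoint orbits, which contains all the hyperbolic and nilpotent orbits. We show that the convex set nevertheless determines the whole image. For a semisimple Lie algebra, the image consists exactly of the elements whose elliptic part is conjugate to a point of that set.

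The paper has two parts. In Section~\ref{sec2} we prove a Local-to-Global Principle for equivariant maps into $\fg^*$. Its main point is that the inverse image of the chamber is connected. The proof is an induction over Abelian ideals, in the spirit of Mackey's little group method~\cite{mackey}, which ends in the semisimple case with a norm decreasing flow like that of Kempf and Ness~\cite{kn}. In Section~\ref{sec3} we verify the local hypotheses of this principle for elliptic actions and deduce the convexity theorems. The Lie theoretic facts that we need are gathered in an appendix.

\section{Image convexity for equivariant maps with values in $\fg^*$}
\label{sec2}

Let $\fg$ be a finite dimensional real Lie algebra and $G$ its simply connected group. The connected subgroup with Lie algebra $\fh$ is denoted by $H$. We write $g\cdot\mu$ and $\xi\cdot\mu$ for the coadjoint actions. A subscript $\mu$ denotes a stabilizer, a superscript $\fs$ the fixed point set of a subalgebra $\fs$, and a superscript $\circ$ an annihilator. The direction of an affine space $A$ is $\vec A$. Manifolds are Hausdorff and paracompact.

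A subalgebra $\fk$ is \textbf{compactly embedded} if $\exp(\ad\fk)$ generates a relatively compact subgroup of $GL(\fg)$. In that case $K'$ denotes the compact subgroup of $G$ with Lie algebra $\fk':=[\fk,\fk]$. An Abelian compactly embedded subalgebra $\fs$ is called \textbf{toral}, its elements are called \textbf{elliptic}, and we put
\[
W(\fs):=(\fg^*)^{\fs}\cap\fs^\circ .
\]
These notions always refer to the ambient algebra $\fg$, even inside a subalgebra. Their properties are listed in Lemma~\ref{compact}.

A \textbf{frame} of a subalgebra $\fh$ consists of a maximal compactly embedded subalgebra $\fl$ of $\fh$, a Cartan subalgebra $\ft$ of $\fl$, and a system of positive coroots $\alpha^\vee\in\ft$ of $\fl$. The \textbf{chamber} of an $H$-invariant affine subspace $A\subset\fg^*$ is
\[
A_+:=\{\nu\in A^{\ft}\mid \langle\nu,\alpha^\vee\rangle\ge0\text{ for all positive coroots }\alpha^\vee\}.
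\]
Finitely many translates of $A_+$ by elements of $L'$ cover $A^\ft$. For a frame of $\fg$ itself, an $\fl$-invariant complement of $\fl$ gives inclusions $\ft^*_+\subset\fl^*\subset\fg^*$, where $\ft^*_+$ is the closed Weyl chamber of $\fl$. Then $\fg^*_+=\ft^*_+\oplus W(\ft)$.

\medskip
\noindent\textbf{Charts.} For $\mu\in\fg^*$, let $\fk_\mu$ be the largest ideal of $\fg_\mu$ that is compactly embedded; it exists by Lemma~\ref{compact}(i). Write $\fk=\fk_\mu$, and choose $\fk$-invariant complements $\fq$ of $\fg_\mu$ in $\fg$ and $N$ of $\fg\cdot\mu=\fg_\mu^\circ$ in $\fg^*$. The map
\[
\chi(y,s):=\exp(y)\cdot(\mu+s)
\]
is a $\fk$-equivariant diffeomorphism from a product $\fq_0\times N_0$ of small invariant balls onto a neighborhood $O$ of $\mu$. We call it a \textbf{chart at $\mu$}, and we call $\Sigma:=\mu+N_0$ its slice. It comes with the $\fk$-equivariant submersion
\[
\kappa:O\to\fk^*,\qquad \kappa(\chi(y,s)):=s|_{\fk},
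\]
whose derivative at $\mu$ is the restriction to $\fk$.

A toral subalgebra is \textbf{adapted to $\mu$} if it fixes $\mu$ and contains a Cartan subalgebra of $\fk_\mu$. By Lemma~\ref{compact}(i),
\begin{equation}
\label{adapted}
\text{if $\fk_\mu\subset\fh$, then every maximal toral subalgebra of $\fh_\mu$ is adapted to $\mu$.}
\end{equation}

\begin{lemma}
\label{straight}
Let $\fs$ be adapted to $\mu$. In any chart at $\mu$ we have $\kappa(\nu)=(\nu-\mu)|_\fk$ for all $\nu\in O^{\fs}$. Moreover, $\kappa$ is constant on each segment in $O^{\fs}$ with direction in $W(\fs)$.
\end{lemma}

\pf If $\nu=\chi(y,s)$ is fixed by $\fs$, then $y$ and $s$ are fixed by $\fs\cap\fk$. Hence $\nu-\mu$ and $s$ agree on $\fs\cap\fk$, and both vanish on $[\fs\cap\fk,\fk]$. These two subspaces span $\fk$. Both are annihilated by $W(\fs)$, which gives the second claim. \fin

We allow our maps to be proper only relative to an open set of the following kind. The main example is $\Omega=\fg^*$; others are given in Corollary~\ref{semisimple image}.

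\begin{definition}
An open $G$-invariant set $\Omega\subset\fg^*$ is \textbf{saturated} if $\nu+w\in\Omega$ whenever $\nu\in\Omega$, $w\in W(\fs)$, and $\fs$ is adapted to $\nu+\tau w$ for all $0\le\tau<1$.
\end{definition}

Thus, if a line has direction in $W(\fs)$ and $\fs$ is adapted to all its points with at most one exception, then the line is contained in $\Omega$ or is disjoint from it.

\begin{definition}
\label{tcd}
A smooth equivariant map $f:X\to\Omega$ defined on a $G$-manifold has \textbf{transverse convexity data} if the following hold for each $x\in X$ and each chart at $f(x)$.
\begin{description}
\item[(LT)] There is a neighborhood of $x$ on which every vector field tangent to the fibers of $\kappa$ has a lift, that is, an $f$-related vector field.
\item[(LC)] There are a $K'$-invariant cone $C_x\subset\fk^*$, meeting a Weyl chamber of $\fk$ in a convex polyhedral cone, and a $K'$-invariant open neighborhood $U_x$ of $x$ in $f^{-1}(\Sigma)$, such that $f|_{U_x}$ has connected fibers and maps $K'$-invariant open sets onto open subsets of $\Sigma\cap\kappa^{-1}(C_x)$.
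\end{description}
\end{definition}

\emph{For the rest of this section, $\Omega$ is saturated and $f:X\to\Omega$ is a proper map with transverse convexity data.} A vector field on an open set $O\subset\Omega$ is \textbf{liftable} if it has a lift on $f^{-1}(O)$. The generators of the $G$-action are liftable, and so are combinations of liftable fields with smooth coefficients. Lifts can be glued by partitions of unity, so by (LT) and properness all fields tangent to the fibers of $\kappa$ are liftable in a small enough chart. We only use such charts. By properness again, a trajectory of a lift exists as long as its projection does.

For $E\subset\fg^*$, let $\cC(E)$ be the set of locally constant functions $f^{-1}(E)\to\{0,1\}$. An arrow between two such sets always denotes restriction.

\begin{lemma}
\label{semilocal}
Let $\mu\in\Omega$. The fiber $f^{-1}(\mu)$ has finitely many components $Z_i$. In a small enough chart at $\mu$, the set $f^{-1}(O)$ is a disjoint union of open sets $U_i\supset Z_i$ such that $f|_{U_i}$ has connected fibers and $f(U_i)=\kappa^{-1}(C_i)$. Here $C_i=C_x$ for all $x\in Z_i$.
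\end{lemma}

\pf The sets $U_x\cap f^{-1}(\mu)$ are connected and open in the compact fiber, so the components are finite in number. If $U_x\cap U_{x'}$ meets the fiber, its image is a neighborhood of $\mu$ both in $\Sigma\cap\kappa^{-1}(C_x)$ and in $\Sigma\cap\kappa^{-1}(C_{x'})$. Hence $C_x$ is a constant cone $C_i$ on $Z_i$.

Keep finitely many $U_x$ that cover the fiber, and take disjoint $K'$-invariant open sets $V_i\supset Z_i$. Shrink $\Sigma$ so that two conditions hold. First, $f^{-1}(\Sigma)$ is covered by the sets $U_x\cap V_i$ with $x\in Z_i$. Second, $\Sigma\cap\kappa^{-1}(C_i)\subset f(U_x\cap U_{x'}\cap V_i)$ whenever $U_x\cap U_{x'}$ meets $Z_i$. Let $\nu\in\Sigma\cap\kappa^{-1}(C_i)$ and $x\in Z_i$. The connected set $U_x\cap f^{-1}(\nu)$ meets $V_i$ and lies in $\bigcup_j V_j$, so it lies in $V_i$. These sets cover $V_i\cap f^{-1}(\nu)$, and they overlap whenever the corresponding sets over $\mu$ do. So $V_i\cap f^{-1}(\nu)$ is connected and nonempty. For the other $\nu\in\Sigma$ it is empty. Put $U_i:=\exp(\fq_0)\cdot(V_i\cap f^{-1}(\Sigma))$. \fin

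\begin{lemma}
\label{translation}
Let $F\subset\fg^*$ be an affine subspace, and let $\fs$ be adapted to all its points. Let $F_0\subset F$ be an affine subspace with $\vec F=\vec F_0\oplus W$ and $W\subset W(\fs)$. Then $F\cap\Omega$ and $F\cap f(X)$ are invariant under translation by $W$. If $E\subset F$ is $W$-invariant, then $\cC(E)\to\cC(E\cap F_0)$ is bijective.
\end{lemma}

\pf The set $F\cap\Omega$ is invariant because $\Omega$ is saturated. By Lemma~\ref{straight} and a partition of unity, each $w\in W$ agrees along $F\cap\Omega$ with a liftable field on $\Omega$. Its lift has a complete flow on $f^{-1}(F)$. Composing these flows for a basis of $W$ gives a homeomorphism $W\times f^{-1}(E\cap F_0)\to f^{-1}(E)$ that covers the translations. \fin

Let $A\subset\fg^*$ be an affine subspace. We say that $D\subset A\cap\Omega$ is \textbf{stable in $A$} if it is closed in $\Omega$ and has the following property: whenever $\nu\in D$, $\fs$ is adapted to $\nu$, and $w\in W(\fs)\cap\vec A$, we have $\nu+\tau w\in D$ for all small $|\tau|$.

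\begin{lemma}
\label{meets}
Let $\fh$ be a subalgebra with a frame, and let $A$ be an $H$-invariant affine subspace such that $\fk_\nu\subset\fh$ for all $\nu\in A$. Then every nonempty $H$-invariant set $D$ that is stable in $A$ meets $A_+$. Moreover, $\cC(A)\to\cC(A_+)$ is injective.
\end{lemma}

\pf Choose $\mu\in D$ and a toral subalgebra $\fs\subset\fh_\mu$ with $\dim\fs$ as large as possible. By Lemma~\ref{compact}(ii) we may assume $\fs\subset\ft$. Let $\mu+w\in A^\ft$ be the average of $\mu$ over the closure of $\exp(\ad\ft)$. Then $w\in W(\fs)\cap\vec A$. By~\eqref{adapted} and the choice of $\fs$, it is adapted to each point of $D$ on the segment $[\mu,\mu+w]$. Let $\tau_0$ be the supremum of the $\tau\le1$ with $[\mu,\mu+\tau w]\subset D$. The point $\mu+\tau_0w$ is in $\Omega$ by saturation, hence in $D$, and stability forces $\tau_0=1$. So $D$ meets $A^\ft$, and therefore $A_+$.

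If $c,c'\in\cC(A)$, then $D:=f(\{c\ne c'\})$ is $H$-invariant and closed in $\Omega$. It is stable, since by Lemma~\ref{straight} the segments in the definition are locally trajectories of liftable fields. So $D$ is empty if $c=c'$ over $A_+$. \fin

\noindent\textbf{Blocks.} We now prove that $\cC(\fg^*)\to\cC(\fg^*_+)$ is also surjective. This is done by induction over the following class of subspaces.

\begin{definition}
An affine subspace $A\subset\fg^*$ is a \textbf{block} if $\fh:=\{\xi\in\fg\mid\xi\cdot\nu\in\vec A\}$ does not depend on $\nu\in A$. We call $\fh$ the algebra of the block.
\end{definition}

The space $\fg^*$ is a block. For any block, $\fh$ is the Lie algebra of the stabilizer of $A$, and
\begin{equation}
\label{block}
\fg_\nu\subset\fh,\qquad \vec A\cap\fg\cdot\nu=\fh\cdot\nu\qquad\text{for all }\nu\in A.
\end{equation}
The subspace $\fu:=\fh\cap\vec A^{\,\circ}$ is an ideal of $\fh$. We put $\overline\fh:=\fh/\fu$ and denote images in this quotient by a bar.

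A chart at $\mu\in A$ is \textbf{compatible} with $A$ if $\fq$ contains a complement $\fq_A$ of $\fg_\mu$ in $\fh$, and $N$ contains a complement $N_A$ of $\fh\cdot\mu$ in $\vec A$. By~\eqref{block} such charts exist, and $N_A$ can be any $\fk$-invariant complement. For dimension reasons, a small compatible chart identifies $A\cap O$ with a neighborhood of $0$ in $\fq_A\times N_A$. Since $\kappa$ is linear in the chart, every vector field on $A\cap O$ tangent to the fibers of $\kappa$ extends to a liftable field on $O$.

\begin{lemma}
\label{base}
If $A$ is a block and $\overline\fh$ is semisimple or zero, then $\cC(A)\to\cC(A_+)$ is surjective.
\end{lemma}

\pf \emph{Step 1: coordinates.} The restrictions to $\fh$ of the points of $A$ form an affine space with direction $\overline\fh^{\,*}$, on which $\fu$ acts trivially. By Whitehead's lemma it contains an $\fh$-fixed point $b$. Let $\beta$ be the Killing form of $\overline\fh$. The formula $\langle\nu,\xi\rangle-\langle b,\xi\rangle=\beta(\rho(\nu),\overline\xi)$, $\xi\in\fh$, defines an equivariant affine surjection $\rho:A\to\overline\fh$. Its fibers have direction $E:=\vec A\cap\fh^\circ$. By~\eqref{block} we have $E\subset\vec A\cap\fg_\nu^\circ=\fh\cdot\nu$ for all $\nu\in A$. Hence the stabilizer in $H$ of a point of $\overline\fh$ acts transitively on the fiber over it.

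Levi's theorem embeds $\overline\fh$ in $\fh$, and the compact part of a Cartan decomposition of $\overline\fh$ is then compactly embedded in $\fg$. By Lemma~\ref{compact}(ii), $\overline\fl$ is therefore the compact part of a Cartan decomposition $\overline\fh=\overline\fl\oplus\fp$. Choose an $\fl$-equivariant affine splitting $A=\overline\fl\times\fp\times E$ of $\rho$ and write $\nu=(\nu_\fl,\nu_\fp,\nu_E)$. Use the inner products $-\beta$ on $\overline\fl$ and $\beta$ on $\fp$, and any inner product on $E$. Put
\[
\varphi(\nu):=|\nu_\fp|^2+|\nu_E|^2,\qquad \psi(\nu):=\varphi(\nu)+|\nu_\fl|^2,\qquad Z:=\varphi^{-1}(0)\simeq\overline\fl .
\]
Since $b$ vanishes on $[\fh,\fh]$, the set $Z_+:=Z\cap A_+$ is a Weyl chamber of $\overline\fl$. Let $\eps:\overline\fh\to Z_+$ be the continuous map of Lemma~\ref{jordan}, which records the conjugacy class of the elliptic part.

\emph{Step 2: $A\cap\Omega$ is a union of fibers of $\eps\circ\rho$.} It is $H$-invariant, hence a union of fibers of $\rho$. Let $x\in\overline\fh$ have elliptic part $x_e$, and suppose $v:=x-x_e\ne0$. The points $x_e+\tau v$ with $\tau\ne0$ have a common stabilizer $\fh_1\subset\fh$. Let $\fs$ be maximal toral in $\fh_1$. By averaging, the line $x_e+\R v$ lifts to a line in $A^\fs$. The direction of the lift is in $W(\fs)$ by Lemma~\ref{jordan}(i). At its points $\nu$ with $\tau\ne0$ we have $\fs\subset\fg_\nu\subset\fh_1$, so $\fs$ is adapted to them. Thus the lift is contained in $\Omega$ or disjoint from it. So $x\in\rho(A\cap\Omega)$ if and only if $x_e\in\rho(A\cap\Omega)$.

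\emph{Step 3: near each $\mu\in(A\cap\Omega)\setminus Z$ there is a liftable field, tangent to $A$, whose flow on $A$ preserves $\eps\circ\rho$ and along which $\varphi$ and $\psi$ have negative derivative.} If $\mu_E\ne0$, take the generator of some $\xi\in\fh$ with $\xi\cdot\mu=(0,0,-\mu_E)$. If $\mu_E=0$ and $[\mu_\fl,\mu_\fp]\ne0$, take the generator of some $\xi$ with $\overline\xi=-[\mu_\fl,\mu_\fp]$. The derivative of $|\nu_\fp|^2$ at $\mu$ is then $-2|\overline\xi|^2$. So is that of $|\nu_\fl|^2$, because $|\nu_\fp|^2-|\nu_\fl|^2$ is $H$-invariant.

In the remaining case $\mu_E=0$, and $x:=\rho(\mu)$ is semisimple with hyperbolic part $\mu_\fp\ne0$. Since $\fh\cdot\mu=(T\rho)^{-1}[\overline\fh,x]$, there is a compatible chart in which $N_A$ is a complement of $E$ in $(T\rho)^{-1}(\overline\fh_x)$. Let $w\in N_A$ be the vector with $T\rho(w)=-\mu_\fp$. It annihilates $\fk_\mu$ by Lemma~\ref{jordan}(i), so the constant field $w$ of the chart is liftable. It decreases $\varphi$ and $\psi$ at $\mu$. Its flow on $A$ changes $\rho$, up to conjugation, from $x+z$ to $x+z-\tau\mu_\fp$, where $z\in\overline\fh_x$. As $\mu_\fp$ is hyperbolic and central in $\overline\fh_x$, the elliptic part does not change.

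\emph{Step 4: $\cC(A)\to\cC(Z)$ is surjective.} For $r>0$ and a compact set $B\subset Z_+\cap\Omega$, let $R:=\{\nu\in A\mid\psi(\nu)\le r,\ \eps(\rho(\nu))\in B\}$. By Step 2 this is a compact subset of $\Omega$. Given $\delta>0$, combine finitely many fields from Step 3, with nonnegative compactly supported coefficients, so as to cover $R\cap\{\varphi\ge\delta\}$. The resulting forward flow preserves $R$, fixes $Z$, and carries $R$ into $\{\varphi\le\delta\}$ in finite time. (It preserves the continuous function $\eps\circ\rho$ by the Trotter product formula.)

By compactness, an element of $\cC(R\cap Z)$ extends over $R\cap\{\varphi\le\delta\}$ for some $\delta$, and two extensions agree there if $\delta$ is small. Composing with the lifted flow, we see that $\cC(R)\to\cC(R\cap Z)$ is bijective. Any two sets $R$ lie in a third, and their interiors in $A$ cover $A\cap\Omega$. So the extensions glue.

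\emph{Step 5.} Let $c\in\cC(A_+)$. Each $L'$-orbit in $Z$ meets $Z_+$ once, and the stabilizers are connected. So the restriction of $c$ over $Z_+$ extends to an $L'$-invariant function on $f^{-1}(Z)$. This function is locally constant because $L'\times f^{-1}(Z_+)\to f^{-1}(Z)$ is a closed surjection. Extend it over $A$ by Step 4. The result agrees with $c$ over $Z_+$. Since $A_+=Z_++(\fp\times E)^\ft$ and $(\fp\times E)^\ft\subset W(\ft)$, it agrees with $c$ over $A_+$ by Lemma~\ref{translation}. \fin

Suppose now that $\overline\fh$ has a nonzero Abelian ideal. Let $\overline\fa$ be a minimal one and $\fa\subset\fh$ its inverse image. Restriction to $\fa$ is an $H$-equivariant affine surjection
\[
\pi:A\to P
\]
onto an affine space with direction $\overline\fa^{\,*}$. Each fiber $A_p:=\pi^{-1}(p)$ is a block whose algebra is the stabilizer $\fh_p$.

\begin{lemma}
\label{cases}
One of the following holds: {\rm(I)} $H$ acts trivially on $P$, and $P$ is a line; {\rm(II)} $H$ acts nontrivially on $P$ and fixes a point, which we take as the origin; {\rm(III)} $H$ acts transitively on $P$. Moreover:
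\begin{description}
\item[(i)] In cases {\rm(II)} and {\rm(III)}, $T\pi(\vec A\cap\fk^\circ)=\vec P$ for every compactly embedded $\fk\subset\fh$, and $T\pi(\vec A\cap W(\fs))=\vec P^{\,\fs}$ for every toral $\fs\subset\fh$.
\item[(ii)] In cases {\rm(I)} and {\rm(II)}, in a small compatible chart at $\mu\in A$, the map $(\kappa,\pi)$ is a submersion of $A\cap O$ into the affine space $\{(v|_{\fk_\mu},\pi(\mu+v))\mid v\in\vec A\}$.
\item[(iii)] In case {\rm(II)}, $\fk_\mu$ acts trivially on $P$ for every $\mu\in A_0$.
\end{description}
\end{lemma}

\pf The action on $\vec P$ is irreducible. So the image of $\fh$ in the affine Lie algebra of $P$ contains all translations, which is (III), or no nonzero one. In the latter case the image is isomorphic to its linear part, hence reductive. If it is zero we have (I). A nonzero central element has invertible linear part by Schur's lemma, and its unique zero is fixed by $H$. If the image is semisimple, Whitehead's lemma gives a fixed point.

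\textbf{(i)} Suppose that some $\eta\in\fa\setminus\fu$ annihilates $\vec A\cap\fk^\circ$. Then $\eta-\zeta\in\fu$ for some $\zeta\in\fk$. On $\overline\fh$ the operator $\ad\zeta$ is semisimple and has square zero, so $[\zeta,\fh]\subset\fu$ and $\overline\fa=\R\overline\zeta$. For $\xi\in\fh$, the function $\langle\nu,[\zeta,\xi]\rangle$ is constant on $A$. It vanishes at a fixed point of $\zeta$, which exists by averaging. So the coordinate $\langle\nu,\zeta\rangle$ on $P$ is $H$-invariant and we are in case (I). This proves the first claim. The second follows by averaging.

\textbf{(ii)} In case (I), $(\kappa,\pi)(\chi(y,s))=(s|_{\fk_\mu},\pi(\mu+s))$ is affine on $\fq_A\times N_A$. In case (II) the affine space is $\vec A|_{\fk_\mu}\times P$ by (i). It contains the image, and the derivative at $\mu$ is onto.

\textbf{(iii)} The algebra $\fk=\fk_\mu$ acts trivially on $\fk^\circ/\fg\cdot\mu\simeq(\fg_\mu/\fk)^*$. So it maps $\vec A\cap\fk^\circ$ into $\vec A\cap\fg\cdot\mu=\fh\cdot\mu$, which is killed by $T\pi$. Now apply (i). \fin

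In case (I) let $\ell=P$, and in case (II) let $\ell$ be any line through the origin. Put $A^\ell:=\pi^{-1}(\ell)$, and let $\fh^\ell$ be the pointwise stabilizer of $\ell$ in $\fh$. Choose a frame of $\fh^\ell$, with Cartan subalgebra $\ft^\ell$, and let $A^\ell_+$ be the corresponding chamber. By Lemma~\ref{cases}(iii), $\fk_\nu\subset\fh^\ell$ for all $\nu\in A^\ell$. Hence Lemma~\ref{meets} applies to $\fh^\ell$ acting on $A^\ell$, and on each $A_p$ with $p\in\ell$.

\begin{lemma}
\label{continuity}
If $c:f^{-1}(A^\ell)\to\{0,1\}$ is locally constant on $f^{-1}(A^\ell_+)$ and on each $f^{-1}(A_p)$, $p\in\ell$, then it is locally constant.
\end{lemma}

\pf The function $c$ is $H^\ell$-invariant, so it is locally constant over the set $F$ of $\ft^\ell$-fixed points of $A^\ell$. Let $D$ be the closed $H^\ell$-invariant set of points near which $c$ is not constant. Consider compactly supported liftable fields that are tangent to all the $A_p$. Their lifted flows preserve $c$, hence $D$. By Lemmas~\ref{straight} and~\ref{cases}(ii), each segment in the definition of stability in $A_p$ is locally a trajectory of such a field. So $f(D)\cap A_p$ is stable in $A_p$.

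If $D\neq\varnothing$, Lemma~\ref{meets} gives $x\in D$ with $\mu:=f(x)\in F$. Take a compatible chart at $\mu$ and points $x_j\to x$ with $c(x_j)\ne c(x)$, and put $\nu_j:=f(x_j)$. Move the $x_j$ by elements of the compact group $K'\subset H^\ell$, pass to a subsequence, and replace $x$ by the new limit. In this way we arrange that $\kappa(\nu_j)$ is fixed by the Cartan subalgebra $\ft^\ell\cap\fk$ of $\fk$, and hence by $\ft^\ell$.

By Lemma~\ref{cases}(ii) there are $v_j\to0$ in $\vec A$ with $v_j|_\fk=\kappa(\nu_j)$ and $\pi(\mu+v_j)=\pi(\nu_j)$. After averaging we may assume $\mu+v_j\in F$. By Lemma~\ref{straight}, $\mu+v_j$ and $\nu_j$ lie on the same fiber of the submersion $(\kappa,\pi)$. They are therefore joined by the flows of fixed coordinate fields along the fibers, for times that tend to $0$. Lifting these flows gives points $x_j'\to x$ in $f^{-1}(F)$ with $c(x_j')=c(x_j)\ne c(x)$. This is a contradiction. \fin

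\begin{proposition}
\label{components}
For every block $A$ and every frame of its algebra, $\cC(A)\to\cC(A_+)$ is bijective.
\end{proposition}

\pf Injectivity is in Lemma~\ref{meets}. We prove surjectivity by induction on $\dim A$. By Lemma~\ref{base} we may assume that we are in one of the cases of Lemma~\ref{cases}.

In case (I) each $A_p$ is a block with algebra $\fh$. Given $c\in\cC(A_+)$, extend it over each $A_p$ by induction and apply Lemma~\ref{continuity}.

In case (II) let $p=0$, and in case (III) let $p\in P$ be a fixed point of $\fl$. The given frame is then a frame of $\fh_p$, and $\cC(A_p)\to\cC((A_p)_+)$ is surjective by induction. The map $\cC(A_+)\to\cC((A_p)_+)$ is injective by Lemmas~\ref{cases}(i) and~\ref{translation}. So it suffices to extend a given $c_0\in\cC(A_p)$ over $A$.

In case (III) the stabilizer of $p$ in $H$ is connected, since $P$ is simply connected. So $c(h\cdot x):=c_0(x)$ is well defined. It is locally constant because $H\to P$ has local sections.

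In case (II) we first claim that, for each line $\ell$ through the origin, $c_0$ has a unique extension in $\cC(A^\ell)$. By Lemma~\ref{cases}(i) there is $w_\ell\in\vec A\cap W(\ft^\ell)$ whose projection spans $\ell$. By Lemma~\ref{translation}, the restriction of $c_0$ over $A^\ell_+\cap A_0$ extends uniquely over $A^\ell_+$. Together with Lemma~\ref{meets}, this gives uniqueness. Each $A_q$ with $q\in\ell\setminus\{0\}$ is a block with algebra $\fh^\ell$, so the function extends over it by induction. Lemma~\ref{continuity} now gives existence.

These extensions define a function $c$ on $f^{-1}(A)$, which is $H$-invariant by uniqueness. Let $D$ be the closed set of points near which $c$ is not constant. We must show that $D$ is empty.

Let $x\in f^{-1}(A_0)$. By Lemma~\ref{cases}(i) and (ii), near $f(x)$ there are liftable fields $V_i$, tangent to $A$, that project to the constant coordinate fields of $P$. Let $x'\in f^{-1}(A)$ be close to $x$, and let $q=(q_i):=\pi(f(x'))$. The lifted flow of $-\sum q_iV_i$ carries $x'$, over the segment $[q,0]$, to a point of $f^{-1}(A_0)$ close to $x$. So $c(x')=c(x)$. Thus $f(D)$ does not meet $A_0$.

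Near a point of $A\setminus A_0$, the conditions $T_\nu\kappa(v)=0$ and $T\pi(v)\in\R\pi(\nu)$ define a subbundle of $TA$, by Lemma~\ref{cases}(i) and (ii). The lifted flows of its compactly supported sections preserve $c$, because each trajectory stays over one line. So they preserve $D$, and by Lemma~\ref{straight} the set $f(D)\cap A^\ell$ is stable in $A^\ell$. If it is not empty, it contains a point $\nu\in A^\ell_+$ by Lemma~\ref{meets}. The line $\nu+\R w_\ell$ lies in $\Omega$, and stability shows that it lies in $f(D)$. This is impossible, since that line meets $A_0$. \fin

We will use the classical Local-to-Global Principle in the following form, which is a special case of the main theorem of Bjorndahl and Karshon~\cite{bk}.

\begin{theorem}
\label{classical}
Let $R$ be a connected Hausdorff space and $\Psi$ a continuous proper map from $R$ to a convex subset of $\R^n$. Suppose that each point of $R$ has an open neighborhood that $\Psi$ maps homeomorphically onto a convex set. Then $\Psi$ has convex image and connected fibers.
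\end{theorem}

We can now prove the main result of this section. Fix a frame of $\fg$.

\begin{theorem}[Equivariant Local-to-Global Principle]
\label{lgp}
Let $\Omega\subset\fg^*$ be saturated, with $\Omega\cap\ft^*_+$ convex. Let $X$ be a nonempty connected $G$-manifold and $f:X\to\Omega$ a proper map with transverse convexity data. Put $\Delta:=f(X)\cap\ft^*_+$. Then:
\begin{description}
\item[(i)] $\Delta$ is nonempty, convex, locally polyhedral, and closed in $\Omega$, and $f(X)\cap\fg^*_+=\Delta\oplus W(\ft)$.
\item[(ii)] All the fibers of $f$ are connected, and $f$ maps $G$-invariant open sets onto open subsets of $f(X)$.
\item[(iii)] $\Delta$ determines the image: if $f_1:X_1\to\Omega$ is another such map, then $f(X)\subset f_1(X_1)$ if and only if $\Delta\subset\Delta_1$.
\item[(iv)] If $\fg_\mu$ is compactly embedded for all $\mu\in f(X)$, then every orbit in $f(X)$ meets $\fg^*_+$.
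\end{description}
\end{theorem}

\pf \textbf{(i)} By Proposition~\ref{components}, $Y:=f^{-1}(\fg^*_+)$ is nonempty and connected. By Lemma~\ref{translation}, $f(Y)=\Delta\oplus W(\ft)$, and $\Omega\cap\fg^*_+=(\Omega\cap\ft^*_+)\oplus W(\ft)$ is convex.

Take a chart at $\mu\in\Omega\cap\fg^*_+$ as in Lemma~\ref{semilocal}. Apply Lemma~\ref{compact}(iii) to $\ft+\fk$. It shows that the coroots of $\fk$ with respect to $\ft\cap\fk$ are coroots of $\fl$, so the positive ones single out a Weyl chamber of $\fk$. Since $\mu$ vanishes on $\fk'$, for $\nu\in O\cap\fg^*_+$ the point $\kappa(\nu)=(\nu-\mu)|_\fk$ lies in that chamber. Hence, for a small ball $B\subset O$ around $\mu$, each set $f(U_i\cap Y)\cap B$ is the intersection of $B$ with a convex polyhedron.

Following~\cite{cdm}, let $R$ be the quotient of $Y$ whose points are the components of the fibers of $f$. Over $B$ it is the disjoint union of the quotients of the sets $U_i\cap Y\cap f^{-1}(B)$. Each of these maps homeomorphically onto $f(U_i\cap Y)\cap B$, since $f$ is proper over $B$ and has connected fibers on $U_i$. So $R$ is Hausdorff, and Theorem~\ref{classical} applies to $R\to\Omega\cap\fg^*_+$. The image is convex and the fibers, being finite, are single points. This proves (i), and it shows that the fibers of $f$ over $\fg^*_+$ are connected.

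\textbf{(ii)} The set of values with disconnected fibers is $G$-invariant, and it is closed in $\Omega$ by Lemma~\ref{semilocal}. It is stable in $\fg^*$, since lifted flows map fibers homeomorphically onto fibers. It misses $\fg^*_+$, so it is empty by Lemma~\ref{meets}. Lemma~\ref{semilocal} now gives $f(X)\cap O=\kappa^{-1}(C_x)$ in a small chart at $f(x)$. The openness statement follows from this and (LC).

\textbf{(iii)} Suppose $\Delta\subset\Delta_1$, and let $D$ be the closure in $\Omega$ of $f(X)\setminus f_1(X_1)$. In a small chart both images are unions of fibers of $\kappa$, and hence so is $D$. Thus $D$ is stable and $G$-invariant. If it is nonempty, it meets $\fg^*_+$. Translating along $W(\ft)$, we find $\mu\in D\cap\ft^*_+\subset\Delta$. Near $\mu$ the two images are of the form $\kappa^{-1}(C)$ and $\kappa^{-1}(C_1)$.

The algebra $\fm:=\fl_\mu+\fk$ is compactly embedded and contains $\ft$, and $\fk$ is an ideal of it. Let $\lambda$ be a small element of the chamber of $\fk$ used in (i). Extend it to $w\in(\fg^*)^\ft$ by zero on a complementary ideal of $\fk$ in $\fm$ and on an invariant complement of $\fm$ in $\fg$. A coroot of $\fl$ killed by $\mu$ is a coroot of $\fm$, so it is a coroot of $\fk$ or lies in the complementary ideal. Therefore $\mu+w\in\fg^*_+$, and $\kappa(\mu+w)=\lambda$. By (i) we conclude that $C\subset C_1$, which contradicts $\mu\in D$. The converse is clear.

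\textbf{(iv)} Here $\fk=\fg_\mu$ at each $\mu\in f(X)$. The stabilizer of a point $\mu+s$ of a small slice is the stabilizer of $s|_\fk$ in $\fk$, which has the same rank as $\fk$. So the rank of $\fg_\mu$ is constant on the connected set $f(X)$. It equals $\dim\ft$ at the points of $\Delta$. By Lemma~\ref{compact}(ii), each $\mu\in f(X)$ is fixed by a conjugate of $\ft$. \fin

\begin{corollary}
\label{semisimple image}
Let $\fg$ be semisimple, identified with $\fg^*$ by the Killing form, and let $\eps:\fg^*\to\ft^*_+$ be the map of Lemma~{\rm\ref{jordan}}. Then $\eps^{-1}(B)$ is saturated for every open $B\subset\ft^*_+$. In Theorem~{\rm\ref{lgp}} one has
\[
f(X)=\eps^{-1}(\Delta).
\]
\end{corollary}

\pf The elliptic part $\nu_e$ of $\nu$ lies in the center of $\fk_\nu$, hence in any $\fs$ adapted to $\nu$. By Lemma~\ref{jordan}(i) it is the orthogonal projection of $\nu$ on $\fs$. So it is constant on the half-open segments in the definition of saturation, and the first claim follows from the continuity of $\eps$.

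Put $w:=\nu-\nu_e$. A $\fk_{\nu_e}$-invariant complement of the ideal $\fk_{\nu_e}$ in $\fg_{\nu_e}$ commutes with that ideal. So $\ad w$ acts on $\fk_{\nu_e}$ as an inner derivation. It has real eigenvalues, so it acts trivially, and $\fk_{\nu_e}\subset\fg_\nu$. By~\eqref{adapted}, a maximal toral subalgebra $\fs$ of $\fg_\nu$ is adapted to all points of $\nu_e+\R w$. Moreover $w\in W(\fs)$. By Lemma~\ref{translation}, $\nu\in f(X)$ if and only if $\nu_e\in f(X)$. \fin

\section{Convexity for cylinder valued momentum maps}
\label{sec3}

In this section $(M,\omega)$ is a nonempty connected symplectic manifold on which $\fg$ acts canonically, that is, by symplectic vector fields $\xi_M$. A standard momentum map is a map $\bJ:M\to\fg^*$ whose components satisfy $\mathbf{d}\bJ^\xi=\mathbf{i}_{\xi_M}\omega$.

\subsection{Elliptic actions}

\begin{definition}
The action is \textbf{elliptic} if, whenever $\xi_M(m)=0$, the field $\xi_M$ is Killing for some Riemannian metric defined near $m$. The metric may depend on $\xi$ and $m$.
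\end{definition}

A Lie group action is elliptic as soon as the identity components of its isotropy groups are compact. Ellipticity passes to subalgebras and to covering spaces. In normal coordinates at $m$, the flow of $\xi_M$ is linear and orthogonal, so it extends to a torus action on small balls. In particular, the set where $\xi_M$ vanishes together with its linearization is open and closed. It is therefore empty unless $\xi_M=0$.

\emph{Until the end of \S\ref{hamiltonian}, we assume that the action is elliptic and has an infinitesimally equivariant momentum map $\bJ$, that $\xi\mapsto\bJ^\xi$ is injective, and that $\bJ$ is proper as a map into an invariant open set $\Omega\subset\fg^*$.} The fields $\xi_M$ are $\bJ$-related to complete fields on $\Omega$, so they are complete. By Palais' theorem the action integrates to $G$.

A priori, the isotropy algebras along a fiber could generate a noncompact subalgebra. The next lemma shows that they do not. It takes the place of the properness of the action.

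\begin{lemma}
\label{isotropy}
If $\bJ(m)=\mu$, then $\fg_m\subset\fk_\mu$.
\end{lemma}

\pf If the $2$-jet of $\bJ^\eta$ at $m$ vanishes, then $\eta_M=0$, so $\bJ^\eta=0$ and $\eta=0$. Thus $\fg$ embeds in the space of $2$-jets at $m$. For $\xi\in\fg_m$, this embedding intertwines $\Ad(\exp\tau\xi)$ with the action of the flow of $\xi_M$ on jets, which factors through a torus. So $\xi$ is an elliptic element of $\fg$.

On the closed set of pairs $(m,\xi)\in\bJ^{-1}(\mu)\times\fg$ with $\xi_M(m)=0$, consider
\[
Q(m,\xi):=\langle\mu,\xi\rangle^2-\operatorname{tr}\big((D_m\xi_M)^2\big),
\]
where $D_m\xi_M$ is the linearization. This function is continuous, $G_\mu$-invariant, homogeneous of degree two in $\xi$, and positive for $\xi\ne0$. The fiber is compact, so $Q(m,\xi)\ge a|\xi|^2$ for some $a>0$. Hence the $G_\mu$-orbit of each such $\xi$ is bounded.

Let $\fm$ be the span of the $\fg_m$ with $m\in\bJ^{-1}(\mu)$. It is an ideal of $\fg_\mu$ on which $G_\mu$ acts as a bounded group. So it is the direct sum of a compact semisimple ideal and its center. Elements of the semisimple ideal are elliptic in $\fg$. The central component of any $\xi\in\fg_m$ is a difference of commuting elliptic elements, so it is elliptic too. These components span the center. Hence $\fm$ is compactly embedded, and $\fm\subset\fk_\mu$. \fin

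\subsection{A normal form for the momentum map}

We will reduce the local study of $\bJ$ to the case of a compact group, by means of a symplectic cross section as in~\cite{gs, weinstein}. For compact groups we have the following result of Sjamaar~\cite[Theorem 6.5]{sjamaar} and Knop~\cite[Theorems 2.2 and 5.1]{knop}.

\begin{theorem}
\label{knop}
Let $\Phi$ be an equivariant momentum map for a compact connected group, and let $\Phi_+$ be its composition with the projection onto a closed Weyl chamber. For each point $x$ there is a convex polyhedral cone $C$ with vertex $\Phi_+(x)$ with the following property. The orbit of $x$ has arbitrarily small invariant open neighborhoods $U$ such that $\Phi_+:U\to C$ is open, with convex image and connected fibers.
\end{theorem}

\begin{proposition}
\label{normal form}
The map $\bJ$ has transverse convexity data.
\end{proposition}

\pf Fix $m\in M$ and a chart at $\mu=\bJ(m)$. By Lemma~\ref{isotropy}, $\fk_1:=\fk'+\fg_m$ equals $\fk'\oplus\fz_1$ for a subspace $\fz_1$ of the center of $\fk$. Write $\fk=\fk_1\oplus\fz_2$ with $\fz_2$ central, and $\fg_\mu=\fk\oplus\fc$ with $\fc$ invariant under $\fk$. Then $\fc_1:=\fz_2\oplus\fc$ commutes with $\fk$. Restriction to $\fg_\mu$ identifies $N$ with $\fk_1^*\times\fc_1^*$.

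\emph{Step 1: near $K'\cdot m$, the action of $\fk_1$ factors through a compact group.} Let $\zeta\in\fz_1$, and choose $\sigma\in\fk'$ with $\xi:=\zeta+\sigma\in\fg_m$. On a small ball $B$ around $m$, the flow of $\xi_M$ extends to the action of a torus $T_\xi$. Let $T_\zeta$ be the closure of $\{(\exp(-\tau\sigma),\exp\tau\xi)\mid\tau\in\R\}$ in $K'\times T_\xi$. For $(a,b)\in T_\zeta$, $k\in K'$, and $x\in B$, put
\[
(a,b)\cdot(k\cdot x):=ka\cdot(b\cdot x).
\]
On the dense one-parameter subgroup this is the flow of $\zeta_M$. By continuity the formula is well defined and gives a symplectic action of $T_\zeta$ on $K'\cdot B$ that commutes with $K'$. The action is smooth because $K'\times B\to K'\cdot B$ is a submersion.

Do this for a basis $\zeta_1,\dots,\zeta_r$ of $\fz_1$. Choose open neighborhoods $U_r\subset\dots\subset U_1$ of $K'\cdot m$, contained in $\bJ^{-1}(O)$ and in the domains of all these torus actions, with $U_i$ invariant under $K'\times T_{\zeta_i}$. Then $U:=\exp(\fz_1)\cdot U_r\subset U_1$ is open and invariant under $K'$ and $\exp(\fz_1)$. By density it is invariant under the tori, and these commute. So $K_1:=K'\times T_{\zeta_1}\times\dots\times T_{\zeta_r}$ acts on $U$. The action of $\fk_1$ factors through a homomorphism $\iota:\fk_1\to\Lie(K_1)$, which is the identity on $\fk'$ and maps $\fz_1$ into the center.

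\emph{Step 2: the cross section.} By equivariance $\bJ$ is transverse to $\Sigma$, and $\bJ^{-1}(O)\simeq\fq_0\times M_\Sigma$, where $M_\Sigma:=\bJ^{-1}(\Sigma)$. The space $T_mM_\Sigma$ is the $\omega$-orthogonal of $N^\circ\cdot m$. Since $N^\circ$ is a complement of $\fg_\mu$, the form $\langle\mu,[\cdot,\cdot]\rangle$ is nondegenerate on it. So $M_\Sigma$ is symplectic near $K'\cdot m$. By density, $K_1$ preserves the closed subset $M_\Sigma\cap U$ of $U$, the orbit $K'\cdot m$, and the map $\delta:=(\bJ-\mu)|_{\fc_1}$.

We have $H^1(K'\cdot m;\R)=0$ because $K'$ is semisimple. Hence the $K_1$-action on a tubular neighborhood of this orbit in $M_\Sigma$ has an equivariant momentum map $\Phi$. Its $\fk'$-component is $\bJ|_{\fk'}$, which vanishes at $m$. So we can take $\Phi(m)=0$, and then $(\bJ-\mu)|_{\fk_1}=\iota^*\Phi$.

\emph{Step 3: coordinates.} Let $S$ be the stabilizer of $m$ in $K_1$, and let $V=V^S\oplus V'$ be the symplectic normal space at $m$ in $M_\Sigma$, split $S$-invariantly. The normal form of Marle and of Guillemin and Sternberg~\cite{marle, gsnormal} identifies $M_\Sigma$, near the orbit, with the product $M_1\times V^S$. Here $M_1:=K_1\times_S(\Lie(S)^\circ\times V')$ is a Hamiltonian $K_1$-manifold, and $\Phi$ is its momentum map.

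We claim that the derivative of $\delta$ at $m$ maps $V^S$ onto $\fc_1^*$. Suppose that $\eta\in\fc_1$ and that $\mathbf{d}\bJ^\eta(m)$ vanishes on $V^S$. By invariance it also vanishes on $V'$ and on $\fk'\cdot m$. Hence it vanishes on $\fk'\cdot m\oplus V$, the $\omega$-orthogonal of $\fk'\cdot m$ in $T_mM_\Sigma$. The vector $\eta_M(m)$ is tangent to $M_\Sigma$ because $\eta\in\fg_\mu$, so it lies in $\fk'\cdot m$. Thus $\eta\in\fk_1\cap\fc_1=0$, which proves the claim.

We may therefore replace some of the linear coordinates on $V^S$ by $\delta$. This identifies $M_\Sigma$ near the orbit, equivariantly, with $M_1\times\fc_1^*\times\R^d$. In these coordinates
\begin{equation}
\label{model}
\chi^{-1}\circ\bJ\,(y,n,\delta,u)=\big(y,\ \iota^*\Phi(n),\ \delta\big),\qquad (y,n,\delta,u)\in\fq_0\times M_1\times\fc_1^*\times\R^d .
\end{equation}

\emph{Step 4.} A field tangent to the fibers of $\kappa$ is a combination of coordinate fields in $y$ and $\delta$. So~\eqref{model} gives (LT).

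Apply Theorem~\ref{knop} to $M_1$, obtaining a cone $C$ and a small neighborhood $U'$. The map $\iota^*\Phi_+:U'\to\iota^*C$ is open, since a linear map of a polyhedral cone onto its image is open. Its fibers are the inverse images of convex subsets of $\Phi_+(U')$ under an open map with connected fibers, so they are connected. Such a fiber has the form $K'\times_{K'_\lambda}F$, where $F=U'\cap(\iota^*\Phi)^{-1}(\lambda)$. The group $K'_\lambda$ is connected, so $F$ is connected. Now (LC) holds with $C_m:=(K'\cdot\iota^*C)\times\fz_2^*$ and with $U_m$ the product of $U'$ and small balls in $\fc_1^*$ and $\R^d$. \fin

\subsection{Convexity properties of the momentum map. The Hamiltonian case}
\label{hamiltonian}

\begin{theorem}
\label{ham}
Let $\fg$ act elliptically on a connected symplectic manifold $M$, with an infinitesimally equivariant momentum map $\bJ$ such that $\xi\mapsto\bJ^\xi$ is injective. Suppose that $\bJ$ is proper as a map into a saturated set $\Omega$ with $\Omega\cap\ft^*_+$ convex. Then all the conclusions of Theorem~{\rm\ref{lgp}} hold for $\bJ$. In particular, $\bJ$ has connected fibers, and $\Delta=\bJ(M)\cap\ft^*_+$ is a nonempty convex locally polyhedral set that determines $\bJ(M)$. If $\fg$ is semisimple, then $\bJ(M)=\eps^{-1}(\Delta)$.
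\end{theorem}

\pf Combine Proposition~\ref{normal form}, Theorem~\ref{lgp}, and Corollary~\ref{semisimple image}. \fin

\begin{remark}
\normalfont
For semisimple $\fg$ one can take $\Omega=\eps^{-1}(B)$ for any convex open $B\subset\ft^*_+$. Weinstein's theorem~\cite[Theorem 3.3]{weinstein} is the case in which $\ft$ is a Cartan subalgebra of $\fg$ and $B$ avoids the walls of the noncompact roots. Theorem~\ref{ham} has neither restriction.
\end{remark}

\subsection{Arbitrary Hamiltonian holonomies and covering spaces}

We now drop the assumption that a standard momentum map exists. The periods of the closed $\fg^*$-valued one-form $\xi\mapsto\mathbf{i}_{\xi_M}\omega$ form a subgroup $\cH\subset\fg^*$, the \textbf{Hamiltonian holonomy}. A \textbf{cylinder valued momentum map} is a map $\bK:M\to C:=\fg^*/\overline\cH$ that lifts locally to standard momentum maps. It always exists and is unique up to a constant~\cite{cdm, bor}.

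Put $\fn:=\Lie(\overline\cH)^\circ\subset\fg$. Brackets of symplectic vector fields are Hamiltonian, so $\cH$ annihilates $[\fg,\fg]$, and $\fn$ is an ideal containing $[\fg,\fg]$. If $\cH$ is closed then $\fn=\fg$. In general
\[
C=\fn^*/\Lambda,\qquad \Lambda:=\overline\cH/\Lie(\overline\cH),
\]
and $\Lambda$ is discrete. Let $\pi_C:\fn^*\to C$ be the projection. We give $C$ the flat metric induced by any inner product on $\fn^*$. Consider the covering
\[
\widehat M:=\{(m,\nu)\in M\times\fn^*\mid\bK(m)=\pi_C(\nu)\}
\]
of $M$. The map $\bJ(m,\nu):=\nu$ is a standard momentum map for the lifted action of $\fn$.

\begin{proposition}
\label{covering}
The manifold $\widehat M$ is connected. If the action is effective and elliptic, $\fn\ne0$, and $\bK$ is closed, then $\bK$ and $\bJ$ are proper.
\end{proposition}

\pf The monodromy group of the $\Lambda$-covering $\widehat M$ is the image of $\cH$ in $\Lambda$. It is dense in a discrete group, so it is all of $\Lambda$.

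For properness we use the argument behind Va\v{\i}n\v{s}te\v{\i}n's lemma, as in~\cite{bor}. No nonzero element of $\fn$ acts trivially on an open set, so the fibers of $\bK$ have empty interior. Suppose that a sequence $m_j$ has no accumulation point and that $\bK(m_j)\to c$. Moving the $m_j$ slightly, we may assume $\bK(m_j)\ne c$ for all $j$. Then $\{m_j\}$ is a closed set whose image is not closed. So $\bK$ is proper, and so is its pullback $\bJ$. \fin

The map $\bJ$ need not be equivariant. As usual, we remedy this with a central extension. The functions $\bJ^\xi+a$, with $\xi\in\fn$ and $a\in\R$, form a Lie algebra $\widehat\fn$ under the Poisson bracket. For an effective action, $\widehat\fn$ is a central extension of $\fn$ by $\R$. Identify $\fn^*$ with the invariant hyperplane $\{\nu\in\widehat\fn^{\,*}\mid\langle\nu,1\rangle=1\}$. Then $\bJ$ becomes the evaluation map $\widehat M\to\widehat\fn^{\,*}$, which is an equivariant momentum map for $\widehat\fn$. The coadjoint action on the hyperplane is the usual affine action of $\fn$, and it descends to $C$.

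Choose a frame of $\widehat\fn$. The convex polyhedron $\widehat\fn^{\,*}_+\cap\fn^*$ is $\Lambda$-invariant, because $\Lambda$ annihilates $[\widehat\fn,\widehat\fn]$. We define the \textbf{Weyl chamber of the cylinder} as
\[
C_+:=\pi_C(\widehat\fn^{\,*}_+\cap\fn^*).
\]

\subsection{Convexity properties of the cylinder valued momentum map. The general case}

A subset of $C$ is \textbf{totally convex} if it contains every geodesic, shortest or not, whose endpoints it contains. Such a set is both convex and weakly convex in the sense of~\cite{bor}.

\begin{theorem}
\label{main}
Let a finite dimensional Lie algebra $\fg$ act canonically, effectively, and elliptically on a connected symplectic manifold $M$. Let $\bK:M\to\fg^*/\overline\cH$ be a cylinder valued momentum map. If $\bK$ is closed, then:
\begin{description}
\item[(i)] $\bK(M)\cap C_+$ is nonempty and totally convex. It is the product of the torus $\operatorname{span}(\Lambda)/\Lambda$ and a closed convex locally polyhedral set.
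\item[(ii)] All the fibers of $\bK$ are connected, and $\bK$ maps invariant open sets onto open subsets of $\bK(M)$.
\item[(iii)] If the action comes from a proper Lie group action, then every orbit of the affine action in $\bK(M)$ meets $C_+$.
\end{description}
\end{theorem}

\pf If $\fn=0$ then $C$ is a point and there is nothing to prove. Otherwise, Proposition~\ref{covering} shows that Theorem~\ref{ham} applies to the action of $\widehat\fn$ on $\widehat M$, with $\Omega=\widehat\fn^{\,*}$.

\textbf{(i)} The set
\[
\Pi:=\pi_C^{-1}(\bK(M)\cap C_+)=\bJ(\widehat M)\cap\widehat\fn^{\,*}_+
\]
is nonempty, closed, convex, and locally polyhedral. Being convex and $\Lambda$-invariant, it is invariant under $\operatorname{span}(\Lambda)$. This gives the product decomposition. A geodesic with endpoints in $\bK(M)\cap C_+$ lifts to a segment with endpoints in $\Pi$, and that segment lies in $\Pi$.

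\textbf{(ii)} The covering maps $\bJ^{-1}(\nu)$ onto $\bK^{-1}(\pi_C(\nu))$, so the latter is connected. Let $U\subset M$ be open and invariant, with inverse image $\widehat U$. Then $\pi_C^{-1}(\bK(U))=\bJ(\widehat U)$ is open in $\bJ(\widehat M)=\pi_C^{-1}(\bK(M))$.

\textbf{(iii)} Let $\mu\in\bJ(\widehat M)$. The image of $\widehat\fn_\mu$ in $\fg$ generates a subgroup that preserves the compact set $\bK^{-1}(\pi_C(\mu))$. By properness of the action, this subgroup is relatively compact. As an $\widehat\fn_\mu$-module, $\widehat\fn=\R\oplus\ker\mu\simeq\R\oplus\fn$. So $\widehat\fn_\mu$ is compactly embedded, and Theorem~\ref{lgp}(iv) applies. \fin

For the two classes of groups treated in~\cite{bor}, the chamber is the one used there.

\begin{corollary}
Let $M$ be connected and $\bK$ closed. No assumption is made on $\cH$.
\begin{description}
\item[(i)] For an elliptic action of an Abelian Lie algebra, $\bK(M)$ is totally convex.
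\item[(ii)] For any canonical action of a compact connected group, with $\bK$ normalized to be equivariant for the commutator subgroup, the intersection of $\bK(M)$ with the image of $\ft^*_+$ is totally convex.
\end{description}
In both cases $\bK$ has connected fibers and maps invariant open sets onto open subsets of its image.
\end{corollary}

\pf The kernel of the action is a direct summand of $\fg$, and the corresponding component of $\bK$ is a coadjoint fixed constant. So we may assume that the action is effective. In a nilpotent Lie algebra the elliptic elements are central, so the chamber is the whole dual. In case (i), $\widehat\fn$ is nilpotent, and hence $C_+=C$. In case (ii), $\widehat\fn$ is the direct sum of $\{\bJ^\xi\mid\xi\in[\fg,\fg]\}$ and a nilpotent ideal, and hence $C_+$ is the image of $\ft^*_+$. Now apply Theorem~\ref{main}. \fin

\begin{remark}
\normalfont
The openness statement cannot be extended to arbitrary open sets, even for compact groups and $\cH=0$. See the remark after Theorem 2.6 in~\cite{knop}.
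\end{remark}

\subsection{Examples}
\label{examples}

\noindent\textbf{A non-proper action.} Let $\Gamma$ be a torsion free cocompact lattice in $PSL(2,\R)$, and put $Q:=\Gamma\backslash PSL(2,\R)$. The lifted action on $T^*Q\simeq Q\times\fg^*$ is locally free, and its momentum map is the projection. Here $\ft^*_+=\ft^*\simeq\R$. The function $\eps$ vanishes outside the two open cones of elliptic elements. Over these cones, $\eps\circ\bJ$ generates a free circle action that commutes with the group.

Take the symplectic cut~\cite{lerman} at two levels $a<0<b$. The result is a connected manifold with proper momentum map. Its isotropy groups are circles along the cuts and are discrete elsewhere, so the action is elliptic. It is not proper, since it preserves the compact set $\bJ^{-1}(0)\simeq Q$. It preserves no Riemannian metric, since it induces the geodesic flow of a hyperbolic surface on that set. We have $\Delta=[a,b]$. The image $\eps^{-1}[a,b]$ is the nonconvex region between two elliptic orbits, and its hyperbolic orbits do not meet the chamber.

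\medskip
\noindent\textbf{Ellipticity cannot be omitted.} Let $h_1,h_2$ be the height functions on $S^2\times S^2$. The map $(h_1,h_2+h_1^2)$ generates an action of $\R^2$. At every zero of a generator, the linearization has purely imaginary spectrum. The image contains $(\pm1,2)$ but not $(0,2)$, so it is not even weakly convex.

The fourth power of the height function on $S^2$ generates an action of $\R$. Here the linearizations at the zeros are even semisimple with imaginary spectrum, but the generic fiber is disconnected. So in Theorem~\ref{main} it is not enough to ask that the linearizations be skew-symmetric for some inner product.

\section{Appendix: compactly embedded subalgebras}

A compactly embedded subalgebra is the direct sum of its center and a compact semisimple ideal. Averaging over the compact group that it generates gives invariant complements, and fixed points in invariant affine subspaces.

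We use the theorem of Cartan, Iwasawa, and Malcev~\cite[Chapter XV, Theorem 3.1]{hochschild} in the following form. A connected Lie group $\mathcal G$ has a connected compact subgroup $\mathcal L$ that contains a conjugate of every compact subgroup. Moreover, there are an $\mathcal L$-module $E$ and a map $e:E\to\mathcal G$, equivariant for conjugation by $\mathcal L$, such that $(v,n)\mapsto e(v)n$ is a bijection $E\times\mathcal L\to\mathcal G$. The next two lemmas are standard in substance, and we include proofs for convenience.

\begin{lemma}
\label{compact}
\begin{description}
\item[(i)] If $\fk$ and $\fm$ are compactly embedded and $[\fm,\fk]\subset\fk$, then $\fm+\fk$ is compactly embedded. A maximal toral subalgebra of $\fm+\fk$ meets $\fk$ in a Cartan subalgebra.
\item[(ii)] The maximal compactly embedded subalgebras of a subalgebra $\fh$ are $H$-conjugate. So are its maximal toral subalgebras, which are the Cartan subalgebras of the former.
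\item[(iii)] Let $\ft\subset\fl$ belong to a frame of $\fg$. Every coroot of a compactly embedded subalgebra $\fm\supset\ft$ is a coroot of $\fl$.
\end{description}
\end{lemma}

\pf \textbf{(i)} One of the two compact groups normalizes the other, so their product is a compact group. The second claim holds for any ideal of a compact Lie algebra.

\textbf{(ii)} Let $\mathcal G$ be the closure of $\Ad(H)$ in $GL(\fg)$, and put $\fl:=\{\xi\in\fh\mid\ad\xi\in\Lie(\mathcal L)\}$. By density, $\ad\fh$ is an ideal of $\Lie(\mathcal G)$ and $\mathcal G$ acts trivially on the quotient. Hence $\Lie(\mathcal G)=\ad\fh+\Lie(\mathcal G)^{\mathcal L}$, and $\mathcal G$ is the product of $\Ad(H)$ and the centralizer of $\mathcal L$. So every compactly embedded subalgebra of $\fh$ is $H$-conjugate into $\fl$. The claims follow.

\textbf{(iii)} We use the notation of (ii) with $\fh=\fg$. There is $a\in\Ad(G)$ with $\fm\subset a\fl$ and $a\ft=\ft$, so it suffices to show that $a$ permutes the coroots of $\fl$. Write $a=e(v)n$. For $b\in\exp(\ad\ft)$, the element $b':=aba^{-1}$ lies in $\mathcal L$, and $e(v)nb=b'e(v)n=e(b'v)b'n$. So $nbn^{-1}=b'$. It follows that $a\xi-n\xi$ is central in $\fg$ for all $\xi\in\ft$. Since $\ft$ contains the center, the automorphism $n$ of $\fl$ preserves $\ft$, and so it permutes the coroots.

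For a coroot $\alpha^\vee$, the elements $a\alpha^\vee$ and $n\alpha^\vee$ commute, and each lies in a compact semisimple subalgebra. So their difference acts semisimply in every finite dimensional representation. It also lies in the intersection of $[\fg,\fg]$ with the radical, so it acts nilpotently. By Ado's theorem it is zero. \fin

Now let $\fg$ be semisimple, with Killing form $\beta$. The algebra $\fl$ of a frame is the compact part of a Cartan decomposition. Each $x\in\fg$ has a Jordan decomposition $x=x_e+x_h+x_n$ into commuting elliptic, hyperbolic, and nilpotent parts, all central in $\fg_x$. The adjoint orbit of $x_e$ meets a given closed Weyl chamber of $\fl$ in exactly one point, which we denote by $\eps(x)$.

\begin{lemma}
\label{jordan}
\begin{description}
\item[(i)] If $\zeta$ is elliptic, $[\zeta,w]=0$, and $w_e=0$, then $\beta(\zeta,w)=0$.
\item[(ii)] The map $\eps$ is continuous.
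\end{description}
\end{lemma}

\pf \textbf{(i)} The eigenvalues of $\ad\zeta\circ\ad w$ are purely imaginary and its trace is real.

\textbf{(ii)} Let $x$ be semisimple. Every point near $x$ is conjugate to $x+z$ with $z\in\fg_x$ small, and $(x+z)_e=x_e+z_e$. Fix a maximal toral subalgebra $\fs$ of $\fg_x$; it contains $x_e$. By Lemma~\ref{compact}(ii), $z_e$ is $G_x$-conjugate to some $z'\in\fs$. The spectral radius of $\ad$ is a norm on $\fs$, so $z'\to0$ as $z\to0$. Since $\eps$ is continuous on $\fs$, it is continuous at $x$.

An arbitrary $x$ has conjugates arbitrarily close to $x_e+x_h$, where $\eps$ takes the same value. Continuity at $x$ follows by invariance. \fin

\end{document}
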